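\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{Hamiltonian monodromy and winding numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Takens's index theorem gives the jump of the Chern number of an energy level at a critical value of a circle-invariant Morse function on a $4$-manifold. We prove it directly from the definition of the Chern number: when a section is carried past a saddle by a flow, the theorem becomes the identity $\arg z+\arg w=\arg zw$. Handles, curvature forms and Stokes's theorem are not needed. Carrying a section in the same way expresses Hamiltonian monodromy as a difference of two Chern numbers and yields the geometric monodromy theorem.
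\end{abstract}

\section{Introduction}

By the Arnol'd-Liouville theorem \cite{Arnold}, the compact regular fibers of an integrable Hamiltonian system are tori, and each has a neighbourhood with action-angle coordinates. These coordinates need not fit together globally. The first obstruction, isolated by Duistermaat \cite{Duistermaat}, is \textit{Hamiltonian monodromy}: a cycle on a torus may come back changed after being carried around a loop of regular values. Examples and generalizations are surveyed in \cite{Survey}.

The link with the topology of energy levels begins with Cushman, who deduced that the spherical pendulum has monodromy from the fact that its low and high energy levels are not homeomorphic; see \cite{Duistermaat}. Takens saw that, in the presence of a circle action, the quantity to follow is the Chern number of the level, which jumps by $\pm1$ at a critical point. Martynchuk, Broer and Efstathiou \cite{MBE} published a proof of this \textit{index theorem} and used it to compute monodromy. Their proof combines an invariant handle attachment, the additivity of Chern numbers, the Chern number of the Hopf fibration, and Stokes's theorem for the Chern class. The shortest earlier argument known to us is that of the symmetry approach \cite{EM,ME}, which replaces the handle by a deleted ball but still rests on Chern classes and on the Hopf fibration.

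The purpose of this note is to give a proof that uses only a flow and winding numbers. The Chern number is by definition a winding number of a section. We let a flow carry a section from the level below a saddle to the level above it. In suitable complex coordinates $(z,w)$, the winding number is that of $1/z$ before the passage and that of $w$ after it. The jump is therefore the winding number of $zw$, which is a local coordinate on the base.

The theorems below are known, and the ingredients of our proof have precedents. For a momentum map, the comparison of the reduced spaces on the two sides of a critical value goes back to Guillemin and Sternberg \cite{GS}; see also \cite{Audin,Gonzalez}. The closest computation that we know is that of Tolman and Watts \cite[proof of Proposition~7.1]{TW}, who find the change of an Euler class from an explicit local section in a holomorphic setting. The function $zw$ is the Picard-Lefschetz model of a focus-focus point \cite{Zung1997}, and the angle $\arg z$ is used to compute monodromy in \cite{EGMS}. What we add is that a linear vector field reduces Takens's theorem, for an arbitrary invariant Morse function, to one line of this kind.

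In Section~\ref{sec/Takens} we prove the index theorem. Section~\ref{sec/Morse} contains the applications to monodromy. In Section~\ref{sec/symmetry} we compare our proof with the symmetry approach, and Section~\ref{sec/discussion} is a brief discussion. The elementary facts on monodromy and sections that we use are proved in the appendices.

\section{Takens's index theorem}\label{sec/Takens}

Let $H$ be a proper Morse function on an oriented $4$-manifold $M$. Suppose that $H$ is invariant under a smooth action of $\mathbb S^1=\mathbb R/2\pi\mathbb Z$, with generator $X$, which is free outside the critical points of $H$. A regular level $H_h=H^{-1}(h)$ is then a principal circle bundle over the closed surface $B_h=H_h/\mathbb S^1$. A frame $(e_1,e_2)$ of $B_h$ is declared positive if $(\nu,X,e_1,e_2)$ is positive in $M$, where $dH(\nu)>0$.

By a \textit{section} of a principal circle bundle over an oriented surface we mean a continuous section defined outside finitely many \textit{singular points}.

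\begin{definition}\label{def/Chern}
Near a point $y$ of the base, write a section as $\sigma=\theta\cdot\tau$, where $\tau$ is a local section that is continuous at $y$ and $\theta$ takes values in $\mathbb S^1$. The \textit{index} $\ind_y\sigma$ is the winding number of $\theta$ along a small positive loop around $y$. If the base is closed, the sum of all indices is the \textit{Chern number} of the bundle. For $H_h$ it is denoted by $c(h)$.
\end{definition}

The sum does not depend on the section; see Appendix~\ref{app/Chern}. For a section with one singular point, this is the definition used in \cite{MBE}.

A critical point $P$ is isolated, and is therefore fixed by the action. A smooth circle action is linear in a suitable chart around a fixed point \cite{Bochner}. Since ours is free in a punctured neighbourhood of $P$, both weights are $\pm1$. After conjugating coordinates if necessary, the action reads
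\begin{equation}\label{eq/action}
t\cdot(z,w)=(e^{-it}z,\;e^{it}w),\qquad (z,w)\in\mathbb C^2 .
\end{equation}

\begin{definition}
The \textit{sign} $s(P)$ is $+1$ if the chart \eqref{eq/action} is positively oriented (the anti-Hopf case) and $-1$ otherwise (the Hopf case).
\end{definition}

The linear maps that commute with \eqref{eq/action} are those that are complex linear in $(\bar z,w)$. The invertible ones preserve orientation, so the sign is well defined.

\begin{theorem}\textup{(Takens's index theorem; see \cite[Theorem~2.7 and Remark~2.8]{MBE})}\label{thm/Takens}
Let $P_1,\dots,P_k$ be the critical points of $H$ on the level $h_c$. For all small $\varepsilon>0$,
$$
c(h_c+\varepsilon)-c(h_c-\varepsilon)=s(P_1)+\dots+s(P_k).
$$
\end{theorem}

\begin{proof}
Put $h_c=0$. We carry a section from $H_{-\varepsilon}$ to $H_\varepsilon$ and record which indices change.

\smallskip
\textit{The flow.} At each $P=P_i$, the quadratic part of $H$ is invariant, that is, Hermitian in $(\bar z,w)$. Diagonalizing it, we may assume that
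$$
H=\alpha|z|^2+\beta|w|^2+O(3),\qquad \alpha,\beta\in\{-1,1\},\quad \alpha\le\beta .
$$
The derivative of $H$ along the linear vector field $(\alpha z,\beta w)$ is $2|z|^2+2|w|^2+O(3)$. Join this field to an invariant gradient of $H$ by an invariant cut-off. We get an invariant field $V$ that equals $(\alpha z,\beta w)$ on a small bidisk $U$ around each $P$ and satisfies $V(H)>0$ outside the critical points.

For small $\varepsilon$, a trajectory in the compact set $\{|H|\le\varepsilon\}$ either runs from $H_{-\varepsilon}$ to $H_\varepsilon$ or tends to some $P$ in forward or backward time. Trajectories of the first kind define an equivariant, orientation-preserving diffeomorphism $\varphi$ between open subsets of the two levels. It takes a section $\sigma$ of $H_{-\varepsilon}$ to a section $\varphi\sigma$ with the same indices over these subsets. It remains to show that the trajectories tending to $P$ account for a jump of $s=s(P)$.

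\smallskip
\textit{The index at the $w$-axis.} Let $\beta=1$. In $U$, the $w$-axis crosses $H_\varepsilon$ transversally along one orbit $O_+$. Near $O_+$, take the local section $\tau=\{w>0\}$. On it $z$, and hence the invariant function $\zeta=zw$, is a coordinate for $B_\varepsilon$. The frame $(V,X,\partial_{\operatorname{Re}z},\partial_{\operatorname{Im}z})$ is positive in $\mathbb C^2$ at $O_+$, so $\wind\zeta=s$ along a small positive loop $\ell$ around $O_+$. By \eqref{eq/action}, a point $(z,w)$ is obtained from $\tau$ by a rotation through $\arg w$. Thus the index of any section at $O_+$ is the value of $\wind w$ along its lift of $\ell$.

\smallskip
\textit{Saddle: $\alpha=-1$, $\beta=1$.} The trajectories tending to $P$ meet the two levels in $O_+$ and in the corresponding orbit $O_-\subset H_{-\varepsilon}$ on the $z$-axis. Near $O_-$ use the local section $\{z>0\}$. As above, $\zeta$ is a coordinate for $B_{-\varepsilon}$, and the index at $O_-$ is $-\wind z$.

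A trajectory with $\zeta\ne0$ small enters $U$ near the $z$-axis, where $H<-\varepsilon$, and leaves near the $w$-axis, where $H>\varepsilon$. Near $O_-$, therefore, $\varphi$ is given by the linear flow $(e^{-u}z,e^{u}w)$, which preserves $\arg z$, $\arg w$ and $\zeta$. So both indices can be read on the same loop $\sigma(\ell)$, and
\begin{equation}\label{eq/key}
\ind_{O_+}\varphi\sigma-\ind_{O_-}\sigma=\wind w+\wind z=\wind\zeta=s .
\end{equation}

\smallskip
\textit{Extremum: $\alpha=\beta$.} At a minimum, the rays issuing from $P$ end on a sphere, which is a new component of $H_\varepsilon$. Its section $\{z>0\}$ is singular only at $O_+$, with index $\wind w=\wind\zeta=s$. At a maximum, such a sphere is a component of $H_{-\varepsilon}$. It has the opposite orientation, hence Chern number $-s$, and it disappears. The jump is $s$ in both cases.
\end{proof}

\begin{remark}
Between consecutive critical values, $\varphi$ is defined on the whole level, so $c(h)$ is constant there. The case of a minimum shows that the anti-Hopf and Hopf fibrations have Chern numbers $1$ and $-1$. In particular, our orientations agree with those of \cite{MBE}.
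\end{remark}

\section{Morse theory approach to monodromy}\label{sec/Morse}

Let $F=(H,J)\colon M\to\mathbb R^2$ be a proper energy-momentum map that is invariant under a circle action. We orient $M$ by the square of the symplectic form $\Omega=\sum dp_i\wedge dq_i$. Consider a piecewise smooth simple closed curve $\gamma$ of regular values, such that the fibers over $\gamma$ are tori and the action is free on $\Gamma=F^{-1}(\gamma)$. The surface $\Gamma/\mathbb S^1$ is oriented as in Section~\ref{sec/Takens}, with $\nu$ pointing out of the domain bounded by $\gamma$.

Let $(a,b)$ be a homology basis of a fiber, where $b$ is an orbit and $a$ is directed so that $(a,\dot\gamma)$ is a positive frame of $\Gamma/\mathbb S^1$. Transport along $\gamma$ fixes $b$ and sends $a$ to $a+m_\gamma b$. The monodromy matrix is thus
$$
M_\gamma=\begin{pmatrix}1&m_\gamma\\0&1\end{pmatrix}.
$$

\begin{lemma}\textup{(\cite[\S4.3.2]{BF}, \cite{EM})}\label{lem/monodromy}
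The integer $m_\gamma$ is the sum of the indices of any section of $\Gamma\to\Gamma/\mathbb S^1$.
\end{lemma}

\begin{proof}
See Appendix~\ref{app/monodromy}.
\end{proof}

\subsection{Spherical pendulum}

On $T^*S^2$, let $H=\frac12|p|^2+q_3$, and let $J=q_1p_2-q_2p_1$ generate the rotations about the vertical axis. The critical points of $H$ are the two equilibria, at the energies $\pm1$. They are non-degenerate, and the action is free elsewhere. Near either of them, let $x,y$ be the horizontal coordinates and $p_x,p_y$ their conjugate momenta. The chart $z=x-iy$, $w=p_x+ip_y$ is positively oriented and satisfies \eqref{eq/action}, so both signs are $+1$. By Theorem~\ref{thm/Takens},
$$
c(h)=1\ \text{ for } -1<h<1,\qquad c(h)=2\ \text{ for } h>1 .
$$
The critical value $(1,0)$ of $F$ is isolated, and the fibers around it are tori \cite{Duistermaat}. Applied to a small rectangle centered at this value, the next theorem gives $m_\gamma=2-1=1$. It is a precise form of the principle stated in \cite[Remark~3.5]{MBE}, and it assumes nothing about the singularities inside $\gamma$.

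\begin{theorem}\textup{(Monodromy and energy levels)}\label{thm/levels}
Let $H$ be proper, and let the curve $\gamma$ above be the boundary of $[h_1,h_2]\times[j_1,j_2]$. Assume that $dH\neq0$ and that the action is free on
$$
E=\{h_1\le H\le h_2,\ J\notin(j_1,j_2)\}.
$$
Then $m_\gamma=c(h_2)-c(h_1)$.
\end{theorem}

\begin{proof}
Choose an invariant field $V$ on $E$ with $V(H)=1$, and with $V(J)=0$ where $J=j_1$ or $J=j_2$. Such fields exist locally, and the conditions survive partitions of unity and averaging.

Take a section of $H_{h_1}$ with no singular points on these two levels of $J$. The flow carries its part in $E$ to $E\cap H_{h_2}$, without changing the sum $e$ of its indices. On the way, it sweeps out sections without singular points over the two sides $J=j_1,j_2$ of $\gamma$. Extend the transported section to the rest of $H_{h_2}$, and let $k_i$ be the sum of the indices over the side $H=h_i$. Then $c(h_i)=e+k_i$.

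The pieces over the four sides form a section of $\Gamma$. The side $H=h_1$ enters with the opposite orientation, so Lemma~\ref{lem/monodromy} gives $m_\gamma=k_2-k_1$.
\end{proof}

\begin{remark}\textit{(Other curves)}
The rectangle serves only to identify the two levels outside $\Gamma$. Split any $\gamma$ into two arcs $\gamma_1,\gamma_2$. Suppose that two closed circle bundles $N_1,N_2$ are obtained by attaching $F^{-1}(\gamma_1)$, oriented opposite to $\Gamma$, and $F^{-1}(\gamma_2)$, oriented as $\Gamma$, to one common piece. Extend a section of this piece to both bundles. The common indices cancel, and so $m_\gamma=c(N_2)-c(N_1)$. This covers the setting of \cite{MBE}, where the $N_i$ are equivariantly isotopic to energy levels.
\end{remark}

\subsection{Geometric monodromy theorem}

Let $F=(F_1,F_2)$ be the integral map of a system with two degrees of freedom, proper and with connected fibers over a neighbourhood of $0$. We call $F^{-1}(0)$ a \textit{focus-focus fiber} if the only singular points of $F$ over this neighbourhood are $m\geq1$ non-degenerate focus-focus points on $F^{-1}(0)$. No global circle action is assumed.

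\begin{theorem}\textup{(Geometric monodromy theorem, \cite{Matsumoto,LU,Matveev,Zung1997})}\label{thm/GMT}
The monodromy matrix of a small loop around a focus-focus fiber with $m$ singular points is $\left(\begin{smallmatrix}1&m\\0&1\end{smallmatrix}\right)$.
\end{theorem}

As in \cite{MBE}, the circle action is supplied by a result of Zung.

\begin{theorem}\textup{(\cite{Zung1997}, \cite[Theorem~1.2]{Zung2002})}\label{thm/Zung}
A neighbourhood of a focus-focus fiber carries a Hamiltonian circle action that preserves $F$ and is free outside the singular points. Near each of them it is generated, in some canonical coordinates, by $\frac12(q_1^2+p_1^2)-\frac12(q_2^2+p_2^2)$.
\end{theorem}

The chart $z=p_2+iq_2$, $w=p_1+iq_1$ shows that each of these points has sign $+1$.

\begin{proof}[Proof of Theorem~\ref{thm/GMT}]
Near the fiber, the critical points of $F_1$ are the $m$ focus-focus points. By the definition of such a point, the quadratic part of $F_1$ there is, in suitable coordinates, a non-zero combination of $q_1p_1+q_2p_2$ and $q_1p_2-q_2p_1$. This form is non-degenerate and odd in $p$, so the point is a saddle.

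Let $\gamma$ bound $[-\varepsilon,\varepsilon]\times[-\delta,\delta]$, where $\delta$ is small and $\varepsilon$ is small in terms of $\delta$. Construct $V$ for the function $F_1$ as in the proof of Theorem~\ref{thm/Takens}, requiring also that $V(F_2)=0$ where $F_2=\pm\delta$. This is possible because $dF_1$ and $dF_2$ are independent there.

Over the side $F_1=-\varepsilon$ the reduced surface is a cylinder, so there is a section without singular points. The flow extends it over the other three sides. The only singular points of the result are the $m$ orbits $O_+$, and each has index $1$ by \eqref{eq/key}. Lemma~\ref{lem/monodromy} gives $m_\gamma=m$.
\end{proof}

\section{Symmetry approach}\label{sec/symmetry}

The localization argument of \cite{EM,ME}, which follows a pattern going back to Bott \cite{Bott}, also proves Theorem~\ref{thm/Takens}. Starting from Definition~\ref{def/Chern}, it has four steps:
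\begin{enumerate}
\item construct a connection and descend its curvature to a closed form on the orbit space;
\item show that the integral of this form computes the Chern number;
\item delete invariant balls around the fixed points and apply Stokes's theorem to the remaining three-dimensional orbit space;
\item compute the Chern number of the Hopf fibration.
\end{enumerate}
Our proof uses none of the first three steps, and the fourth comes out of the computation already made for a saddle. In their place stand the diagonalization of a Hermitian form and the flow of a vector field. The Morse lemma and transversality theorems are not used either. This is the sense in which the proof is simpler: it needs no theory of the Chern number beyond its definition.

The localization argument keeps the advantage of scope. It does not require $H$ to be a Morse function, and it applies to domains that are not bounded by energy levels.

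\section{Discussion}\label{sec/discussion}

The index theorem, the formula $m_\gamma=c(h_2)-c(h_1)$ and the geometric monodromy theorem have all been obtained by transporting one section. The transport does not require closed levels, and it treats all critical points of a level at once. For this reason, the integrable surgery and the splitting of a focus-focus fiber used in \cite{MBE} could be omitted, as could the admissible cycles of Fomenko-Zieschang theory.

\appendix

\section{Hamiltonian monodromy}\label{app/monodromy}

\begin{proof}[Proof of Lemma~\ref{lem/monodromy}]
Let $\sigma$ be a section. Cut $\Gamma/\mathbb S^1$ along a reduced fiber that contains no singular point. The result is an oriented cylinder $S^1\times[0,1]$, with the first factor along $a$ and the second along $\gamma$. Over it there is a section $\tau$ without singular points. The loops $a_u=\tau(S^1\times\{u\})$ form a continuous family of cycles on the tori, so $a_1=a_0+m_\gamma b$.

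Write $\sigma=\theta\cdot\tau$, and let $d_u$ be the winding number of $\theta$ on $S^1\times\{u\}$ for $u=0,1$. The two boundary loops of $\sigma$ coincide in $\Gamma$. Hence $a_0+d_0b=a_1+d_1b$, that is, $m_\gamma=d_0-d_1$. This is the winding number of $\theta$ along the oriented boundary of the cylinder, which equals the sum of its winding numbers around the singular points.
\end{proof}

\section{Chern numbers}\label{app/Chern}

We recall why Definition~\ref{def/Chern} makes sense. A compact connected surface with non-empty boundary retracts onto a graph, so a principal circle bundle over it is trivial. In particular, over a closed connected surface there is a section with one singular point, at any chosen position. Likewise, a section prescribed on the boundary of a connected surface extends with at most one singular point: extend it over a graph that cuts the surface into a disk, and then radially over the disk.

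Two sections over a closed surface differ by a map $\theta$ to $\mathbb S^1$, defined outside finitely many small disks. The boundary circles of these disks together bound the rest of the surface, so the winding numbers of $\theta$ along them add up to zero. The two sections therefore have the same sum of indices.

\end{document}
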